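# Sharp growth of fundamental primes and highest weight subfactors of injective modules over classical Lie superalgebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathfrak g=\mathfrak g_{\bar0}\oplus\mathfrak g_{\bar1}$ be a finite dimensional Lie superalgebra over an algebraically closed field $\Bbbk$ of characteristic $0$, with $\mathfrak g_{\bar0}$ reductive. Put $V=U(\mathfrak g)$ and $U=U(\mathfrak g_{\bar0})$. Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak g_{\bar0}$, let $W$ be the Weyl group, and set
$$r=\dim\mathfrak t,\qquad \ell=2^{\dim\mathfrak g_{\bar1}},\qquad w=|W|,\qquad \iota=\#\{y\in W:y^2=1\}.$$
Modules and ideals are $\mathbb Z_2$-graded, and "prime" means graded-prime, unless stated otherwise. Homomorphisms may be even or odd, so simple modules are counted up to parity.

For a prime $P$ of $V$, consider all indecomposable injective modules with associated prime $P$. Let $f(P)=|\operatorname{Fund}(P)|$ be the total number of their fundamental primes (see §2). If $P$ is primitive, let $h(P)$ be the total number of their simple highest weight subfactors, up to isomorphism.

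**Previous results.** Letzter [Le, 6.3, 6.7] proved
$$f(P)\le \ell^7w^4,\qquad h(P)\le \ell^{10}w^8,$$
and left the question of sharpness open [Le, 6.8]. I know of no later improvement of these bounds.

Related estimates are known inside category $\mathcal O$. Coulembier–Serganova [CS, Appendix B] and Zhao [Zh, Lemma 3.1] bound multiplicities by restricting to $\mathfrak g_{\bar0}$, with constants exponential in $\dim\mathfrak g_{\bar1}$. For $\mathfrak{gl}(m|n)$, precise counts are known for finite dimensional Kac modules (Musson [M3]) and for projectives in the Whittaker quotient of $\mathcal O$ (Brundan–Goodwin [BrG]).

**New results.** Let $N\le\ell$ be the number of distinct weights of $\Lambda\mathfrak g_{\bar1}$.

**Theorem A.** *We have $f(P)\le N\iota\le\ell\iota$ for every prime $P$, and $h(P)\le Nw\le\ell w$ for every primitive $P$. The bound $\ell\iota$ also holds for ungraded primes and modules. For every $\ell$ and $W$, the bound $\ell w$ is attained by some $\mathfrak g$. So is $\ell\iota$, if $W$ is a product of symmetric groups.*

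For simple $\mathfrak g$ much more is true. The number $N$ can be superexponential in the rank, but it can be replaced by an exponential. This is the main result.

**Theorem B.** *(i) Let $\mathfrak g$ be $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, $\mathfrak q(n)$ or $\mathfrak{pe}(n)$, and let $P$ be primitive. Then $f(P)\le\beta\iota$ and $h(P)\le\beta w$, where*
$$\beta=\binom{3r+a-1}{a}\ \text{ for }\mathfrak{gl},\mathfrak q;\qquad \beta=2\binom{3r+a-1}{a}\ \text{ for }\mathfrak{osp};\qquad \beta=\binom{14r-1}{r}\ \text{ for }\mathfrak{pe}.$$
*Here $a\le r/2$ is the degree of atypicality of $P$.*

*(ii) For every classical simple Lie superalgebra,*
$$f(P)\le 39^{\,r+1}\iota\quad(P\text{ prime}),\qquad h(P)\le 39^{\,r+1}w\quad(P\text{ primitive}).$$

These bounds have the correct order of growth. Let $\pi$ be the number of left cells of $W$. It equals the number of primitive ideals of $U$ with a given regular integral central character.

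**Theorem C.** *(i) Every $\mathfrak g$ has a primitive ideal $P$ with $f(P)\ge\pi$ and $h(P)\ge w$. For classical simple $\mathfrak g$, as $r\to\infty$,*
$$\max_Pf(P)=w^{1/2+o(1)},\qquad \max_Ph(P)=w^{1+o(1)}.$$

*(ii) Let $\mathfrak g=\mathfrak{gl}(m|n)$ and $1\le a\le\min(m,n)$. The maxima of $f(P)/\iota$ and of $h(P)/w$, over primitive ideals of atypicality $a$, both lie between*
$$\max\Big(2,\frac r{8a}\Big)^a\quad\text{and}\quad\Big(\frac{10r}{a}\Big)^a.$$

So for classical simple algebras the powers of $\ell$ in Letzter's bounds disappear, and the true exponents of $w$ are $1/2$ and $1$. The numerical constants are not claimed to be optimal.

The main tool is a locality theorem for annihilators of Verma modules (Theorem 4.4). Its proof uses a variant of Brundan's bumping algorithm [Br], and no Kazhdan–Lusztig theory for $\mathfrak g$. Translation functors were applied to primitive ideals of $\mathfrak{gl}(m|n)$ in [CMu].

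## 2. Reduction to primitive ideals

Let $Z$ be the centre of $U$. Write $\Delta_0(\xi)$, $L_0(\xi)$ and $\chi_\xi$ for the Verma modules, simple highest weight modules and central characters of $U$, and $y\cdot\xi$ for the dot action of $W$ attached to $\mathfrak g_{\bar0}$. For an ideal $J$ of $V$ put
$$d(J)=\operatorname{GKdim}V/J,\qquad \zeta(J)=\operatorname{Kdim}Z/(J\cap Z).$$
The algebra $V$ is free over $U$ on both sides. As $U$-modules, $V\otimes_UM\cong\Lambda\mathfrak g_{\bar1}\otimes M$ and $\operatorname{Hom}_U(V,M)\cong(\Lambda\mathfrak g_{\bar1})^*\otimes M$. We use the following standard facts.

* **(F1)** We have $d(IJ)=\max(d(I),d(J))$. A proper inclusion of primes lowers $d$. For a bimodule finitely generated on both sides, the quotients by the left and right annihilators have the same GK-dimension. See [Le, §§2, 3, 6.1].
* **(F2)** Let $F$ be a finite dimensional $U$-module. If $M$ is killed by an ideal of $Z$ with zero set $\mathcal Z\subset\mathfrak t^*$, then $F\otimes M$ is killed by an ideal of $Z$ with zero set in $\bigcup_\gamma(\mathcal Z+\gamma)$, where $\gamma$ runs over the weights of $F$ [Ko, BG].
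* **(F3)** If $\mathfrak a\subset Z$ has finite codimension, the Harish-Chandra bimodule $F\otimes U/\mathfrak aU$ has finite length [BG, Ja].
* **(F4)** $U$ and $S(\mathfrak t)$ are free over $Z$, and $\operatorname{ann}\Delta_0(\xi)=U\ker\chi_\xi$. Every prime of $U$ containing a maximal ideal of $Z$ is of the form $\operatorname{ann}L_0(\xi)$ [Di, Ja].

We recall the definition of the fundamental primes of a module $E$ ([LW], [Le, 2.6]). Let $G_\alpha$ be the sum of the finitely generated submodules $M$ with $d(\operatorname{ann}M)\le\alpha$, and put $H=G_\alpha/G_{\alpha-1}$. Set $F_0=0$. Let $F_j/F_{j-1}$ consist of the elements of $H/F_{j-1}$ killed by a finite intersection of associated primes of $H/F_{j-1}$. Then $H=\bigcup F_j$ by [LW, 3.2]. The fundamental primes are the associated primes of all the modules $H/F_j$. (Infinite intersections are allowed in [Le]. This makes no difference here, since the sets involved turn out to be finite.)

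**Lemma 2.1.** *In the graded or the ungraded setting, a prime $Q$ is fundamental for $E$ if and only if $Q\supset\operatorname{ann}M$ and $d(Q)=d(\operatorname{ann}M)$ for some finitely generated $M\subset E$. In that case $Q$ is minimal over $\operatorname{ann}M$.*

*Proof.* We claim that the annihilator of each nonzero finitely generated submodule of $H/F_j$ has $d=\alpha$. For $j=0$ this follows from (F1). For the inductive step, let $M\subset H/F_{j-1}$ be finitely generated, with $TM\subset F_j/F_{j-1}$ and $d(T)<\alpha$. Then $ITM=0$ for a finite intersection $I$ of associated primes. The left annihilator of $I/IT$ has $d<\alpha$ and kills $IM$. Hence $IM=0$, so $M\subset F_j/F_{j-1}$. This proves the claim, and "only if" follows.

Conversely, let $\alpha=d(\operatorname{ann}M)$. Since $M$ is noetherian, it is killed by a product of fundamental primes with $d\le\alpha$. One of them lies in $Q$, and it equals $Q$ by (F1). ∎

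Call an ideal $J$ *$P$-closed* if every nonzero left submodule of $V/J$ has annihilator contained in $P$. Let $\mathcal J(P)$ be the set of proper $P$-closed ideals $J$ with $\zeta(J)=\zeta(P)$. Let $\operatorname{Supp}(P)$ be the set of primes that contain a member of $\mathcal J(P)$.

We need a change of base field. Given a proper ideal $J$, use Noether normalization to choose a polynomial algebra $A\subset Z$ in $\zeta(J)$ variables over which $Z/(J\cap Z)$ is finite. Let $K$ be the algebraic closure of its fraction field. For a $(V,U)$-bimodule subquotient $B$ of $V/J$, put $\widetilde B=B\otimes_AK$. This is an exact functor with values in $(V_K,U_K)$-bimodules, and it has two properties.

**(a)** $\widetilde B$ has finite length, and is killed on the left by an ideal of finite codimension in $Z_K$.

Indeed, $\widetilde{V/J}$ is a quotient of $\Lambda\mathfrak g_{\bar1}\otimes U_K/\mathfrak bU_K$, with $\mathfrak b\subset Z_K$ of finite codimension. Apply (F2) and (F3).

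**(b)** If $B\ne0$ and $\widetilde B=0$, then the left annihilator $T$ of $B$ has $\zeta(T)<\zeta(J)$.

Indeed, $B$ is finitely generated on the left, so $Bc=0$ for some $0\ne c\in A$. On the right, $B$ is generated by a finite dimensional $\operatorname{ad}\mathfrak g_{\bar0}$-stable subspace $F$. So $B$ is a quotient of $F\otimes U/\mathfrak aU$ with $\mathfrak a=(J\cap Z)+cZ$, and (F2) applies.

**Proposition 2.2.** *Let $E$ be any indecomposable injective module with associated prime $P$. The annihilators of the nonzero finitely generated submodules of $E$ are exactly the members of $\mathcal J(P)$. In particular $\operatorname{Fund}(P)=\operatorname{Fund}(E)\subset\operatorname{Supp}(P)$.*

*Proof.* Let $0\ne M\subset E$ be finitely generated. Every nonzero submodule of $E$ has annihilator inside $P$, so $\operatorname{ann}M$ is $P$-closed. Put $\mathfrak a=P\cap Z$. By Artin–Rees, some $\mathfrak a^jM$ meets the essential submodule $\{m\in M:Pm=0\}$ trivially. Hence $M$ embeds in $\operatorname{Hom}_U(V,M/\mathfrak a^jM)$, and (F2) gives $\zeta(\operatorname{ann}M)\le\zeta(P)$. The reverse inequality holds because $\operatorname{ann}M\subset P$.

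Conversely, let $J\in\mathcal J(P)$. Put $E'=\{m\in E:Jm=0\}$ and $J'=\operatorname{ann}E'$. Every homomorphism $J'/J\to E$ extends to $V/J$, and is therefore zero.

Suppose $J'\ne J$. Then the left annihilator $T$ of $J'/J$ lies in $P$, so there is a nonzero map $V/T\to E$. Since $J'/J$ is finitely generated on the right, $V/T$ embeds in a finite sum of copies of $J'/J$. Injectivity gives a nonzero map $J'/J\to E$, a contradiction.

So $J$ is the intersection of the annihilators of the finitely generated submodules of $E'$. These form a directed family of $P$-closed ideals. If $J_1\supsetneq J_2$ are two of them, then $\widetilde{J_1/J_2}\ne0$ by (b). By (a) the family has a least member, which must be $J$. ∎

**Lemma 2.3.** *For every prime $P$ there are an algebraically closed field $K\supset\Bbbk$ and a prime $\widetilde P$ of $V_K$ with $\zeta(\widetilde P)=0$ such that*
$$\operatorname{Fund}(P)\subset\{Q\cap V:Q\in\operatorname{Supp}(\widetilde P)\}.$$

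*Proof.* Take $J=P$ and $B=V/P$ above. A nonzero sub-bimodule of $B$ has left annihilator $P$, so (b) shows that $B\to\widetilde B$ is injective. Hence $\operatorname{ann}_V\widetilde B=P$. It follows that some prime $\widetilde P$ minimal over $\operatorname{ann}_{V_K}\widetilde B$ contracts to $P$. By (a), $\zeta(\widetilde P)=0$.

Let $\widetilde E$ be an indecomposable injective $V_K$-module with associated prime $\widetilde P$. It is injective over $V$. Each nonzero $V$-submodule killed by $\widetilde P$ has annihilator $P$. So $\widetilde E$ contains an indecomposable injective $V$-module $E$ with associated prime $P$.

For finitely generated $M\subset E$ we have $\operatorname{ann}_VM=V\cap\operatorname{ann}_{V_K}KM$. Primes of $V_K$ contract to primes. So every prime minimal over $\operatorname{ann}_VM$ is the contraction of a prime containing $\operatorname{ann}_{V_K}KM$. Apply Lemma 2.1 and Proposition 2.2. ∎

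## 3. The upper bounds in Theorem A

Weights are understood as generalized $\mathfrak t$-weights. Fix a total order on the additive group $\mathfrak t^*$. It gives a decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ with $\mathfrak h_{\bar0}=\mathfrak t$.

For each $\lambda$ there is a finite dimensional simple $\mathfrak h$-module $S_\lambda$ of weight $\lambda$. It is unique, by Engel's theorem applied to the space of linear maps between two such modules. Put $\Delta(\lambda)=V\otimes_{U(\mathfrak h+\mathfrak n^+)}S_\lambda$, and let $L(\lambda)$ be its simple quotient.

Let $\mathcal O$ be the category of finitely generated modules that are locally finite over $\mathfrak t+\mathfrak n^+_{\bar0}$. We do not require $\mathfrak t$ to act semisimply. Objects of $\mathcal O$ have finite length over $U$. The simple objects are the $L(\lambda)$, and their characters are linearly independent. The category depends only on the even Borel subalgebra, so it contains the highest weight modules considered in [Le].

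The next lemma is Musson's version of Duflo's theorem [M1]. We include a proof in our generality.

**Lemma 3.1.** *For a prime $Q$, the following are equivalent: $Q$ is primitive; $\zeta(Q)=0$; $Q=\operatorname{ann}L(\lambda)$ for some $\lambda$.*

*Proof.* A simple $V$-module has a simple $U$-quotient $M$, and embeds in $\operatorname{Hom}_U(V,M)$. So a primitive ideal has $\zeta=0$ by (F2).

Suppose $\zeta(Q)=0$. Choose primes $Q_i\supset Q\cap U$ of $U$ with $Q_1\cdots Q_t\subset Q$. By (F4), $Q_i=\operatorname{ann}L_0(\xi_i)$. Put $T_i=\operatorname{ann}(V/VQ_i)=\operatorname{ann}(V\otimes_UL_0(\xi_i))$. Then $T_1\cdots T_t\subset VQ_1\cdots Q_t\subset Q$, so some $T_i\subset Q$. Since $d(T_i)=\operatorname{GKdim}U/Q_i\le d(Q)$, the prime $Q$ is minimal over $T_i$. Hence it is the annihilator of a composition factor of $V\otimes_UL_0(\xi_i)$. ∎

We count primitive ideals by means of a representation of $W$, as Joseph and Barbasch–Vogan did for Lie algebras. Let $W$ act on the complex span of the characters of objects of $\mathcal O(\mathfrak g_{\bar0})$ by $y\operatorname{ch}\Delta_0(\xi)=\operatorname{ch}\Delta_0(y\cdot\xi)$.

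**Lemma 3.2.** *For every ideal $J$ of $V$, the span of $\{\operatorname{ch}L(\lambda):JL(\lambda)=0\}$ is $W$-stable.*

*Proof.* We use Arkhipov's twisting functors; compare [CMa]. Let $s$ be the reflection in a simple root $\alpha$ of $\mathfrak g_{\bar0}$, and let $u\in\mathfrak g_{\bar0}$ be a root vector for $-\alpha$. Since $\operatorname{ad}u$ is locally nilpotent, the powers of $u$ form an Ore set in $U$ and in $V$.

Let $H^0M$ and $H^1M$ be the kernel and cokernel of $M\to M[u^{-1}]$, twisted by the usual inner automorphism representing $s$. These functors commute with restriction to $U$. The ideal $J$ is stable under $\operatorname{ad}u$ and under this automorphism, so $JM=0$ implies $JH^iM=0$.

For $M\in\mathcal O(\mathfrak g_{\bar0})$ the kernel is integrable over the $\mathfrak{sl}_2$ of $\alpha$, so $H^0M\in\mathcal O(\mathfrak g_{\bar0})$. By PBW, $H^0\Delta_0(\xi)=0$, while $H^1\Delta_0(\xi)$ has the character of $\Delta_0(s\cdot\xi)$ and so lies in $\mathcal O(\mathfrak g_{\bar0})$. The snake lemma now shows that $H^1$ preserves $\mathcal O(\mathfrak g_{\bar0})$ and that $\operatorname{ch}H^1-\operatorname{ch}H^0$ is additive. Verma modules span the Grothendieck group, so
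$$s\operatorname{ch}M=\operatorname{ch}H^1M-\operatorname{ch}H^0M.\qquad∎$$

Call $\Sigma\subset\mathfrak t^*$ *saturated* if $\lambda\in\Sigma$ and $\operatorname{ann}L(\lambda)\subset\operatorname{ann}L(\lambda')$ imply $\lambda'\in\Sigma$. Let $\mathcal K_\Sigma$ be the span of the $\operatorname{ch}L(\lambda)$ with $\lambda\in\Sigma$.

By the Frobenius–Schur formula, the regular representation of $W$ has length $\iota$. So a permutation representation with $b$ orbits has length at most $b\iota$.

**Corollary 3.3.** *Let $\Sigma$ be finite and saturated. The number of distinct ideals $\operatorname{ann}L(\lambda)$, $\lambda\in\Sigma$, is at most the length of the $W$-module $\mathcal K_\Sigma$. If $\Sigma$ meets $b$ dot-orbits, this length is at most $b\iota$.*

*Proof.* List the ideals as $P_1,P_2,\dots$, with larger ideals first. Lemma 3.2, applied to the ideals $P_1\cap\dots\cap P_j$, gives a strictly increasing chain of submodules of $\mathcal K_\Sigma$. Taking the coefficients of the $\operatorname{ch}\Delta_0(\xi)$ with $\xi\in W\cdot\Sigma$ defines an equivariant map $\mathcal K_\Sigma\to\mathbb C^{W\cdot\Sigma}$. It is injective, as one sees from the largest weight occurring in an element. ∎

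**Proof of the upper bounds.** Let $P=\operatorname{ann}L(\lambda)$, and put
$$\Sigma(P)=\{\lambda':\operatorname{ann}L(\lambda')\in\operatorname{Supp}(P)\}.$$
This set is saturated. By Proposition 2.2, $h(P)\le|\Sigma(P)|$ and $f(P)\le|\operatorname{Supp}(P)|$, and we may compute $\operatorname{Supp}(P)$ in the injective hull $E$ of $L(\lambda)$.

Let $M\subset E$ be nonzero and finitely generated. It is the direct sum of its generalized $Z$-eigenspaces. Let $M'$ be the one for $\chi_\lambda$. The map $M\to\operatorname{Hom}_U(V,M')$ is nonzero on the socle $L(\lambda)$, hence injective. By (F2):

**(3.1)** If $\lambda'\in\Sigma(P)$, every $U$-composition factor of $L(\lambda')$ has highest weight in $W\cdot(\lambda-\gamma)$ for some weight $\gamma$ of $\Lambda\mathfrak g_{\bar1}$.

Thus $\Sigma(P)$ meets at most $N$ dot-orbits. Hence $h(P)\le Nw$, and $|\operatorname{Supp}(P)|\le N\iota$ by Lemma 3.1 and Corollary 3.3. Lemma 2.3 gives $f(P)\le N\iota$ for all primes.

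Now let $P$ be an ungraded prime, and let $\sigma$ be the parity automorphism. Let $Q\in\operatorname{Fund}(P)$, with $M$ as in Lemma 2.1. The module $M\oplus M^\sigma$ has a natural grading, and its only graded associated prime is $P\cap\sigma P$. So its annihilator lies in $\mathcal J(P\cap\sigma P)$. It follows that $Q\cap\sigma Q\in\operatorname{Fund}(P\cap\sigma P)$.

The map $Q\mapsto Q\cap\sigma Q$ is at most two-to-one. If $\mathfrak h_{\bar1}\ne0$, then $2N\le\ell$ and we are done. If $\mathfrak h_{\bar1}=0$, each $L(\lambda)$ is simple as an ungraded module. Then $Q\cap\sigma Q$ is prime in the ungraded sense by Lemmas 2.3 and 3.1, so it equals $Q$ and the map is injective. ∎

## 4. A locality theorem

In this section $\mathfrak g$ belongs to one of the four series in Theorem B(i), and $\mathbb V$ is its natural module. Order $\mathfrak t^*$ lexicographically in the standard basis $\epsilon_1,\dots,\epsilon_r$, using a total order on $(\Bbbk,+)$ with $1>0$.

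Put $s_i=-1$ for the last $n$ indices of $\mathfrak{gl}(m|n)$ and for the symplectic indices of $\mathfrak{osp}$. Put $s_i=1$ otherwise. Define the *coordinates* $x_i=x_i(\mu)$ by
$$\mu+\rho=\sum s_ix_i\epsilon_i.$$
Here $\rho=\rho_{\bar0}-\rho_{\bar1}$ in the first three series, and $\rho=\sum(1-i)\epsilon_i$ for $\mathfrak{pe}$.

Let $\Gamma=\Bbbk$ for $\mathfrak{gl}$ and $\mathfrak{pe}$, and $\Gamma=\Bbbk/\{\pm1\}$ for $\mathfrak{osp}$ and $\mathfrak q$. Join the images of $x$ and $x+1$ by an edge, ignoring loops. The components of $\Gamma$ are lines or half-lines. An *interval* is a finite connected subset. The *positions* of $\mu$ are the images $\bar x_i\in\Gamma$, and we put $n_\mu(C)=\#\{i:\bar x_i\in C\}$.

In the first three series define the formal sum
$$D(\mu)=\sum s_i[\bar x_i]\quad(\mathfrak{gl},\ \mathfrak{osp}),\qquad D(\mu)=\sum\big([x_i]-[-x_i]\big)\quad(\mathfrak q).$$
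The central character of $\Delta(\mu)$ determines $D(\mu)$. This is because the Harish-Chandra image of the centre of $V$ contains all $\sum s_ix_i^j$, all $\sum s_ix_i^{2j}$, or all $\sum x_i^{2j+1}$, respectively [CW, Ch. 2].

The atypicality $a$ is the maximal number of disjoint pairs of indices that cancel in $D(\mu)$. For $\mathfrak{gl}$ and $\mathfrak{osp}$, such a pair has equal positions and opposite signs $s_i$. For $\mathfrak q$, it has $x_i+x_j=0$.

### Translation functors

A *step* is a move $\mu\to\mu+\eta$, where $\eta$ is a weight of $\mathbb V$. Its *label* is $D(\mu+\eta)-D(\mu)$ in the first three series. For $\mathfrak{pe}$, the label of $\mu\to\mu\pm\epsilon_i$ is $x_i(\mu)$.

The *trace* of a step $\mu\to\mu\pm\epsilon_i$ is the set consisting of the old and new $i$-th positions. For $\mathfrak{pe}$ we enlarge it to $\{x_i-1,x_i,x_i+1\}$.

**(4.1)** Two steps with $\eta\ne0$ and the same label have the same trace.

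This is clear for $\mathfrak{pe}$. In the other series, the trace is the image in $\Gamma$ of the support of the label, with two exceptions. The label $0$ has trace $\{\overline{1/2}\}$. For $\mathfrak q$, the label $[1]-[-1]$ has trace $\{\bar0,\bar1\}$.

**Lemma 4.1.** *There is a decomposition $-\otimes\mathbb V=\bigoplus_c\Theta_c$ into exact functors on $\mathcal O$ such that:*

1. *$\Theta_c\Delta(\mu)$ is filtered by those Verma factors $\Delta(\mu+\eta)$ of $\Delta(\mu)\otimes\mathbb V$ for which the step $\mu\to\mu+\eta$ has label $c$;*
2. *$\operatorname{ann}X\subset\operatorname{ann}Y$ implies $\operatorname{ann}\Theta_cX\subset\operatorname{ann}\Theta_cY$.*

*Proof.* In the first three series, use central characters to write $X=\bigoplus X_D$ according to the value of $D$. Put $\Theta_cX=\bigoplus_D(X_D\otimes\mathbb V)_{D+c}$. Property 1 is clear. Tensoring with $\mathbb V$ preserves inclusions of annihilators. So does $X\mapsto X_D$, since one central element induces this projection on both of two given modules.

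For $\mathfrak{pe}(n)$ we use the operator of [BDE]. Let $v_i$ and $v_{i'}$ be the even and odd basis vectors of $\mathbb V$. The pieces of the grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ are spanned respectively by
$$F^-_{ij}=e_{i'j}-e_{j'i},\qquad E_{ij}=e_{ij}-e_{j'i'},\qquad F^+_{ij}=e_{ij'}+e_{ji'}.$$
The element
$$\Omega=\sum_{i,j}\Big(E_{ij}\otimes(e_{ji}+e_{i'j'})+F^-_{ij}\otimes e_{ji'}-F^+_{ij}\otimes e_{j'i}\Big)\in V\otimes\operatorname{End}\mathbb V$$
commutes with $\mathfrak g$. Indeed, it comes from the Casimir tensor of $\mathfrak{gl}(n|n)$ by applying $1+\theta$ to the first factor, where $\theta$ is the involution with fixed points $\mathfrak g$.

Let $\Theta_cX$ be the generalized $c$-eigenspace of $\Omega$ on $X\otimes\mathbb V$. One polynomial in $\Omega$ gives this projection for both $X$ and $Y$. The annihilator of $X\otimes\mathbb V$ in $V\otimes\operatorname{End}\mathbb V$ is $\operatorname{ann}X\otimes\operatorname{End}\mathbb V$. Property 2 follows.

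Write $\operatorname{Kac}(M)=V\otimes_{U(\mathfrak g_0+\mathfrak g_1)}M$, and take $M=\Delta_0(\mu)$, purely even. Then $\Delta(\mu)\otimes\mathbb V$ has the submodule $\operatorname{Kac}(M\otimes\mathbb V_{\bar0})$, with quotient $\operatorname{Kac}(M\otimes\mathbb V_{\bar1})$. On $M\otimes\mathbb V_{\bar0}$, the operator $\Omega$ acts as $\omega=\sum E_{ij}\otimes E_{ji}$. Modulo the submodule we have, for $v\in M$,
$$\sum_jF^-_{ij}v\otimes v_j\equiv-\sum_jv\otimes F^-_{ij}v_j=-(n-1)\,v\otimes v_{i'}.$$
So in the quotient $\Omega$ acts on $M\otimes\mathbb V_{\bar1}$ as $-\omega-(n-1)$. By the Casimir formula for $\mathfrak{gl}(n)$, $\omega$ acts on the factor $\Delta_0(\mu+\epsilon_i)$ by $x_i$, and on the factor $\Delta_0(\mu-\epsilon_i)$ by $-x_i-(n-1)$. In both cases $\Omega$ has eigenvalue $x_i$, which is property 1. ∎

Call a weight *separated* if its positions are distinct and, for $\mathfrak{pe}$, also pairwise non-adjacent.

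**Lemma 4.2.** *If $\nu$ is separated and $\operatorname{ann}\Delta(\mu)\subset\operatorname{ann}L(\nu)$, then $\mu$ and $\nu$ have the same multiset of positions. In the first three series, the hypothesis $D(\mu)=D(\nu)$ suffices.*

*Proof.* For $\mathfrak{gl}$ and $\mathfrak{osp}$, the support of $D(\nu)$ has $r$ elements, and $\mu$ must occupy all of them. For $\mathfrak q$, every nonzero coordinate of $\nu$ is a coordinate of $\mu$. At most one coordinate of $\mu$ remains, and it must be $0$.

For $\mathfrak{pe}$ we use the following calculation; compare [Se]. Apply the $F^-_{ij}$, $i<j$, successively to a highest weight vector $v\in L(\nu)$, in order of decreasing $j$ and then decreasing $i$. Each initial segment of this list spans an $\mathfrak n^+_{\bar0}$-submodule of $\mathfrak g_{-1}$. So all the resulting vectors are killed by $\mathfrak n^+_{\bar0}$.

Let $v'$ be the vector obtained just before applying $F^-_{ij}$. The bracket of $F^+_{ij}$ with each earlier $F^-_{kl}$ lies in $\mathfrak n^+_{\bar0}$, so $F^+_{ij}v'=0$. Therefore
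$$F^+_{ij}F^-_{ij}v'=(E_{jj}-E_{ii})v'=-\big(x_i(\nu)-x_j(\nu)-1\big)v'.$$
These scalars are nonzero. So the product $F^-$ of all the $F^-_{ij}$ does not kill $v$. On the other hand, $F^-\ker\chi_\mu$ kills $\Delta(\mu)=\Lambda\mathfrak g_{-1}\otimes\Delta_0(\mu)$, and hence kills $v$. Thus $\chi_\mu=\chi_\nu$. ∎

### Parking

Fix $\lambda$. For $p=r,r-1,\dots,1$, define an integer $k_p$ and an interval $I_p$ as follows.

* $k_p\ge0$ is least such that the image of $x_p(\lambda)+s_pk_p$ lies outside $I_{p+1}\cup\dots\cup I_r$.
* $I_p$ is the image of $\{x_p(\lambda)+s_pj:0\le j\le k_p\}$. For $\mathfrak{pe}$, use the range $-1\le j\le k_p+1$.

In words, each coordinate moves until it finds a free place. The components of $\bigcup I_p$ are the *$\lambda$-clusters*. Each $I_p$ adds exactly one new vertex to the union, or at most three for $\mathfrak{pe}$. So each cluster $C$ satisfies
$$|C|=n_\lambda(C)\quad(\mathfrak{gl},\mathfrak{osp},\mathfrak q),\qquad 3\le|C|\le3n_\lambda(C)\quad(\mathfrak{pe}).\tag{4.2}$$

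The weight $\hat\lambda=\lambda+\sum k_p\epsilon_p$ is separated. Go from $\lambda$ to $\hat\lambda$ in phases $p=1,\dots,r$, where phase $p$ consists of $k_p$ steps $+\epsilon_p$. Let $c_1,\dots,c_k$ be the labels of this path, and put $\Theta^\lambda=\Theta_{c_k}\cdots\Theta_{c_1}$.

Call any path with this sequence of labels *$\lambda$-admissible*. By (4.1), its nonzero steps in phase $p$ have trace in $I_p$. In particular:

**(4.3)** Along a $\lambda$-admissible path, the number of positions in each $\lambda$-cluster is constant.

Put $\delta(\mu)=\operatorname{ch}\Delta(\mu)/\dim S_\mu$. Each $X\in\mathcal O$ has a unique locally finite expansion $\operatorname{ch}X=\sum_\mu(X:\mu)\delta(\mu)$ with support bounded above. Let $\phi^\lambda_\xi(\mu)$ be the number of $\lambda$-admissible paths from $\mu$ to $\xi$, each step being counted with the multiplicity of its weight in $\mathbb V$. Then
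$$(\Theta^\lambda X:\xi)=\sum_\mu\phi^\lambda_\xi(\mu)\,(X:\mu).\tag{4.4}$$
Indeed, both sides are additive in $X$, and they agree on Verma modules. Every class in the Grothendieck group is a finite combination of Verma modules and of simple modules whose weights are too low to contribute to either side.

**Lemma 4.3.** *The number $(\Theta^\lambda L(\lambda'):\hat\lambda)$ is zero for $\lambda'<\lambda$ and positive for $\lambda'=\lambda$.*

*Proof.* By (4.4), it suffices to show that an admissible path from $\mu$ to $\hat\lambda$ has $\mu\ge\lambda$.

Coordinate $q$ cannot change after phase $q$. Otherwise its last change would put $\bar x_q(\hat\lambda)$ in some $I_p$ with $p>q$. If the path is not the original one, let $p$ be the first phase containing a step other than $+\epsilon_p$. For $q<p$, the coefficient of $\epsilon_q$ increases along the path by exactly $k_q$. The coefficient of $\epsilon_p$ increases by less than $k_p$. So $\mu>\lambda$ in the lexicographic order. ∎

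**Theorem 4.4 (locality).** *If $\operatorname{ann}\Delta(\mu)\subset\operatorname{ann}L(\lambda)$, then $n_\mu(C)=n_\lambda(C)$ for every $\lambda$-cluster $C$.*

*Proof.* By Lemma 4.3, $\Theta^\lambda L(\lambda)$ has a composition factor $L(\nu)$ with $(L(\nu):\hat\lambda)\ne0$. Inverting the triangular matrix of Verma multiplicities gives a chain $\nu=\nu_0,\dots,\nu_t=\hat\lambda$ with $[\Delta(\nu_i):L(\nu_{i+1})]\ne0$. Applying Lemma 4.2 backwards along this chain shows that $\nu$ has the same positions as $\hat\lambda$.

By Lemma 4.1, $\operatorname{ann}\Theta^\lambda\Delta(\mu)\subset\operatorname{ann}L(\nu)$. The latter ideal is prime. So it contains $\operatorname{ann}\Delta(\mu')$ for the endpoint $\mu'$ of some admissible path from $\mu$. By Lemma 4.2, $\mu'$ also has the same positions as $\hat\lambda$. Now (4.3) gives
$$n_\mu(C)=n_{\mu'}(C)=n_{\hat\lambda}(C)=n_\lambda(C).\qquad∎$$

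## 5. Proof of Theorem B

Keep the notation of §4. Let $\nabla(\mu)$ be the $\mathfrak t$-finite part of $\operatorname{Hom}_{U(\mathfrak h+\mathfrak n^-)}(V,S_\mu)$. It lies in $\mathcal O$. By PBW,
$$\operatorname{ch}\nabla(\mu)=\operatorname{ch}\Delta(\mu)\quad(\mathfrak{gl},\mathfrak{osp},\mathfrak q),\qquad \operatorname{ch}\nabla(\mu)=\prod_i(1+e^{-2\epsilon_i})\operatorname{ch}\Delta(\mu)\quad(\mathfrak{pe}).\tag{5.1}$$

To reach the simple algebras, let $\mathfrak g'$ be either $\mathfrak g$ or one of the codimension one ideals
$$\mathfrak{sl}(m|n)\subset\mathfrak{gl}(m|n),\qquad\mathfrak{spe}(n)\subset\mathfrak{pe}(n),\qquad\mathfrak{sq}(n)\subset\mathfrak q(n).$$
In the first two cases $\mathfrak g=\mathfrak g'\oplus\Bbbk z$, with $z$ central in $\mathfrak g_{\bar0}$. In the third, $\mathfrak g/\mathfrak g'$ is odd. Write $V',U',Z'$ for the algebras attached to $\mathfrak g'$, and $\operatorname{ann}'$ for annihilators in $V'$.

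### From injective modules to Verma modules

**Proposition 5.1.** *Let $P$ be a primitive ideal of $V'$, and let $Q\in\operatorname{Supp}(P)$. Then there is $\mu\in\mathfrak t^*$ with $\operatorname{ann}'\Delta(\mu)\subset P$ and $\operatorname{ann}'\nabla(\mu)\subset Q$.*

*Proof.* Choose $J\in\mathcal J(P)$ with $J\subset Q$. We first find $X\in\mathcal O$ with $\operatorname{ann}'X\subset J$.

Put $\mathfrak a=J\cap Z'$ and $\mathbb M=U'/U'\mathfrak n^+_{\bar0}$. For a finite dimensional $Z'$-module $R$, consider the natural map
$$U'\otimes_{Z'}R\longrightarrow\operatorname{Hom}_\Bbbk(\mathbb M,\mathbb M\otimes_{Z'}R).$$
By (F4), both sides are exact in $R$ and the map is injective for simple $R$. So it is always injective. Taking $R=Z'/\mathfrak a$ shows that $\mathbb M/\mathfrak a\mathbb M$ has annihilator $U'\mathfrak a$. Extend this module to $U$, with $z$ acting by zero if $U\ne U'$, and induce it to $V$. The resulting module $X\in\mathcal O$ has $\operatorname{ann}'X\subset V'\mathfrak a\subset J$.

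Now choose $X\in\mathcal O$ of minimal length with $\operatorname{ann}'X\subset J$. For a nonzero submodule $Y$ we have $\operatorname{ann}'Y\cdot\operatorname{ann}'(X/Y)\subset J$ and $\operatorname{ann}'(X/Y)\not\subset J$. Since $J$ is $P$-closed, $\operatorname{ann}'Y\subset P$.

Let $\mu$ be the largest weight of $Y$. There is a nonzero map $\Delta(\mu)\to Y$, and applying the last paragraph to its image gives $\operatorname{ann}'\Delta(\mu)\subset P$. The projection of $Y$ onto its $\mu$-weight space is $(\mathfrak h+\mathfrak n^-)$-linear, so there is also a nonzero map $Y\to\nabla(\mu)$.

Start with $Y=X$, and repeat with the kernel of this last map. This filters $X$ by submodules of modules $\nabla(\mu)$ with $\operatorname{ann}'\Delta(\mu)\subset P$. A product of the ideals $\operatorname{ann}'\nabla(\mu)$ therefore lies in $J\subset Q$, and $Q$ is prime. ∎

Define
$$\Sigma^+(\lambda)=\{\lambda':\ \operatorname{ann}\Delta(\mu)\subset\operatorname{ann}L(\lambda)\text{ and }\operatorname{ann}\nabla(\mu)\subset\operatorname{ann}L(\lambda')\text{ for some }\mu\}.$$
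This set is saturated. By Proposition 5.1 it contains $\Sigma(\operatorname{ann}L(\lambda))$. So the next result proves Theorem B(i).

**Proposition 5.2.** *The set $\Sigma^+(\lambda)$ has at most $\beta w$ elements, and the corresponding simple modules have at most $\beta\iota$ distinct annihilators.*

*Proof.* **Step 1: confining the positions.** Let $\lambda'\in\Sigma^+(\lambda)$, with $\mu$ as in the definition, and let $C'$ be a $\lambda'$-cluster. Whether a prime contains the annihilator of a finite length module depends only on the composition factors of the module. So we can apply (5.1).

In the first three series, $\operatorname{ann}\Delta(\mu)\subset\operatorname{ann}L(\lambda')$. Hence $D(\lambda')=D(\mu)=D(\lambda)$. By Theorem 4.4 and (4.2), $|C'|=n_\mu(C')$. Put $C''=C'$ and $\kappa=1$.

For $\mathfrak{pe}$, we have $\operatorname{ann}\Delta(\mu')\subset\operatorname{ann}L(\lambda')$, where $\mu'$ is obtained from $\mu$ by lowering some coordinates by $2$. Put $C''=C'\cup(C'+2)$ and $\kappa=5$. Then $C''$ is an interval with $|C'|+2$ elements, and $n_\mu(C'')\ge n_{\mu'}(C')\ge|C'|/3\ge1$.

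In all cases $|C''|\le\kappa\,n_\mu(C'')$. Let $S$ be the union of the $\lambda$-clusters. Let $I$ be the union of $C''$ and the $\lambda$-clusters that meet it. This is an interval, and $n_\mu(I)=n_\lambda(I)$ by Theorem 4.4. Therefore
$$|I\setminus S|\le\kappa\,n_\lambda(I).\tag{5.2}$$

Let $H$ be the union of all intervals satisfying (5.2). There are finitely many of them, and $H$ depends only on $\lambda$. In a minimal subfamily covering $H$, each vertex lies in at most two intervals. So $|H\setminus S|\le2\kappa r$. By (4.2),
$$|H|\le3r\quad(\mathfrak{gl},\mathfrak{osp},\mathfrak q),\qquad|H|\le13r\quad(\mathfrak{pe}).$$
We have shown that every cluster of every $\lambda'\in\Sigma^+(\lambda)$ lies in $H$.

**Step 2: counting weights.** For $\mathfrak{pe}$, a dot-orbit is a multiset of $r$ positions. So $\Sigma^+(\lambda)$ meets at most $\binom{14r-1}{r}$ dot-orbits, and Corollary 3.3 finishes this case.

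In the other series, let $\Xi$ be the set of weights $\mu$ with $D(\mu)=D(\lambda)$ and with all positions in $H$. It contains $\Sigma^+(\lambda)$, and it is stable under the action $y\circ\mu=y(\mu+\rho)-\rho$. Once $D$ is fixed, an orbit is determined by the multiset of positions of the $a$ cancelling pairs. For $\mathfrak{osp}(2m|2n)$, one also needs a choice of one sign. So $\Xi$ has at most $\beta$ orbits, and $|\Sigma^+(\lambda)|\le\beta w$.

**Step 3: counting ideals.** The action $\circ$ may differ from the dot action, so we bound the length of $\mathcal K=\mathcal K_{\Sigma^+(\lambda)}$ directly.

Let $\Phi$ be the span of the functions $\phi^{\lambda'}_\xi$, for $\lambda'\in\Sigma^+(\lambda)$ and $\xi\in W\circ\hat\lambda'$. The starting point of a path counted by such a function has $D$-value $D(\lambda')$. By (4.3), its positions lie in the $\lambda'$-clusters. Hence $\Phi\subset\mathbb C^\Xi$. The group $W$ permutes admissible paths, so $y\phi^{\lambda'}_\xi=\phi^{\lambda'}_{y\circ\xi}$. Thus $\Phi$ is a $W$-submodule of $\mathbb C^\Xi$, of length at most $\beta\iota$.

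Map $\Phi$ to $\mathcal K^*$ by $\phi\mapsto\sum_\mu\phi(\mu)(-:\mu)$. By (4.4), this sends $\phi^{\lambda'}_\xi$ to $(\Theta^{\lambda'}-:\xi)$. The map is surjective by the triangularity in Lemma 4.3. It is also equivariant, for the following three reasons.

* On characters, $\Theta^{\lambda'}$ commutes with $W$. Multiplication by $\operatorname{ch}\mathbb V$ does so, and projection to a central character does so by Lemma 3.2.
* By Lemma 4.2, only finitely many weights $\xi$ have $D(\xi)=D(\hat\lambda')$. So $\Theta^{\lambda'}\mathcal K$ consists of *finite* combinations of the $\delta(\xi)$.
* We have $y\,\delta(\xi)=\delta(y\circ\xi)$, because the product of $e^{\gamma/2}+e^{-\gamma/2}$ over the positive odd roots $\gamma$ is $W$-invariant.

Together these give $(\Theta^{\lambda'}yv:y\circ\xi)=(\Theta^{\lambda'}v:\xi)$ for $v\in\mathcal K$. So $\mathcal K$ has length at most $\beta\iota$. Apply Corollary 3.3. ∎

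### Passage to the simple algebras

Suppose $\mathfrak g'\ne\mathfrak g$. Choose a simple $V'$-submodule $L'(\lambda)$ of $L(\lambda)$. Then $L(\lambda)$ is a quotient of $V\otimes_{V'}L'(\lambda)$. Since $\mathfrak g'$ is an ideal, all $V'$-composition factors of $L(\lambda)$ are isomorphic to $L'(\lambda)$. In particular, $\operatorname{ann}L(\lambda)$ determines $\operatorname{ann}'L'(\lambda)$.

Every simple object of $\mathcal O(\mathfrak g')$ is some $L'(\lambda)$, because it is a subquotient of the restriction of some $V\otimes_U\Delta_0(\xi)$.

By a *twist* we mean a tensor product with a one dimensional $\mathfrak g/\mathfrak g'$-module.

**Lemma 5.3.** *If $X\in\mathcal O$ and $\operatorname{ann}'X\subset\operatorname{ann}'L'(\lambda)$, then $\operatorname{ann}L(\lambda)$ contains the annihilator of a twist of $X$.*

*Proof.* Since $V$ is free over $V'$, induction preserves inclusions of annihilators. So $\operatorname{ann}L(\lambda)$ contains the annihilator of $V\otimes_{V'}X\cong X\otimes U(\mathfrak g/\mathfrak g')$. If $\mathfrak g/\mathfrak g'$ is odd, this module is killed by $(\operatorname{ann}X)^2$, and we are done.

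Otherwise the module is $X[t]$, with $z$ acting as $z+t$. Let $R$ be the image of $V$ in $\operatorname{End}_\Bbbk X[t]$, and let $R[t]$ be the algebra generated by $R$ and $t$. Then $R[t]\cong(V/\operatorname{ann}X)\otimes\Bbbk[t]$. Since $z$ satisfies a nonzero polynomial $g$ on $X$, we have $g(z-t)=0$ in $R[t]$. So $R\subset R[t]$ is a finite centralizing extension.

Here $\mathfrak h_{\bar1}=0$, so $\operatorname{ann}L(\lambda)$ is prime in the ungraded sense. By lying over [MR, §10.2], its image in $R$ is the contraction of a prime of $R[t]$. That prime contains a nonzero polynomial in $z$. It therefore contains a nonzero polynomial in $t$, and hence some $t-c$. Finally, $R[t]/(t-c)$ acts faithfully on the twist $X[t]/(t-c)X[t]$. So the annihilator of this twist lies in $\operatorname{ann}L(\lambda)$. ∎

Let $P=\operatorname{ann}'L'(\lambda)$, and suppose $\operatorname{ann}'L'(\lambda')\in\operatorname{Supp}(P)$. Take $\mu$ from Proposition 5.1. Twisting does not change restrictions to $\mathfrak g'$. By Lemma 5.3 we may twist first $\mu$ and then $\lambda'$ so that $\lambda'\in\Sigma^+(\lambda)$. Hence the bounds $|\Sigma(P)|\le\beta w$ and $|\operatorname{Supp}(P)|\le\beta\iota$ hold for $\mathfrak g'$.

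They also hold for central quotients of $\mathfrak g'$, since the sets $\mathcal J(P)$ pull back into the corresponding sets for $\mathfrak g'$. This covers $\mathfrak{sl}(m|n)$, $\mathfrak{psl}(n|n)$, $\mathfrak{osp}(m|2n)$, $\mathfrak{psq}(n)$ and $\mathfrak{spe}(n)$.

For $1\le a\le r/2$ we have
$$\binom{3r+a-1}{a}\le\Big(\frac{3.5\,e\,r}{a}\Big)^a\le(7e)^{r/2}<4.4^r,\qquad\binom{14r-1}{r}\le(14e)^r<39^r.\tag{5.3}$$
Passing to the simple algebra lowers the rank by at most two, and by exactly one for $\mathfrak{pe}$. So $\beta\le39^{r'+1}$, where $r'$ is the rank of the simple algebra.

By Kac's classification, the remaining cases are the simple Lie algebras, where $\ell=1$, and $D(2,1;\alpha)$, $G(3)$ and $F(4)$, where $\ell\le2^{16}<39^4$ and the rank is at least $3$. Theorem A covers these. Lemma 2.3 extends the bound on $f$ to all primes. This proves Theorem B(ii). ∎

## 6. Lower bounds

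**Sharpness in Theorem A.** Let $\mathfrak s$ be a semisimple Lie algebra with Weyl group $W$, and write $\ell=2^k$. Let $\mathfrak c$ have even basis $t_1,\dots,t_k$ and odd basis $u_1,\dots,u_k$, the only nonzero brackets being $[t_i,u_i]=u_i$. Put $\mathfrak g=\mathfrak s\times\mathfrak c$. The $\mathfrak c$-module $\Lambda=\Lambda[u_1,\dots,u_k]$ has $\ell$ distinct one dimensional composition factors.

Let $M$ be a nonzero submodule of the injective hull of the trivial $\mathfrak s$-module. Then $M\otimes\Lambda$ is an essential extension of the fixed module $\Bbbk\otimes u_1\cdots u_k$. Taking $M$ to be the dual Verma module gives $h(P)=\ell w$. By Proposition 2.2 for $\mathfrak s$, each of the $\pi$ primitive ideals with trivial central character is the annihilator of a finitely generated $M$. Lemma 2.1 then gives $f(P)\ge\ell\pi$. In type A, $\pi=\iota$. ∎

**Lemma 6.1.** *Let $E$ be the injective hull of a simple $V$-module. Suppose $E$ contains a $U$-injective hull $E_0$ of $L_0(\mu)$, where $\mu+\rho_{\bar0}$ is dominant integral.*

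1. *Each $L_0(y\cdot\mu)$ is a $U$-composition factor of some subfactor $L(\xi)$ of $E$.*
2. *For each primitive ideal $Q_0\supset\ker\chi_\mu$ of $U$ there is $Q\in\operatorname{Fund}(E)$ with this property: whenever $Q=\operatorname{ann}L(\xi)$, some $U$-composition factor of $L(\xi)$ has annihilator $Q_0$.*

*In both cases $\operatorname{ann}L(\xi)\supset\operatorname{ann}VM$ for some submodule $M\subset E_0$ with central character $\chi_\mu$.*

*Proof.* For part 1, take $M$ to be the dual Verma module of highest weight $\mu$. It has all the $L_0(y\cdot\mu)$ as composition factors, and $VM\in\mathcal O$.

For part 2, note that $Q_0\subset\operatorname{ann}L_0(\mu)$. Proposition 2.2 for $U$ gives a finitely generated $M\subset E_0$ with annihilator $Q_0$. Put $J=\operatorname{ann}VM$. It contains $\operatorname{ann}(V/VQ_0)$, and $J\cap U\subset Q_0$. So some prime $Q\supset J$ has $Q\cap U\subset Q_0$, and
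$$d(J)\ge d(Q)\ge\operatorname{GKdim}U/(Q\cap U)\ge\operatorname{GKdim}U/Q_0\ge d(J).$$
Equality holds throughout. Hence $Q$ is fundamental by Lemma 2.1, and $Q_0$ is minimal over $Q\cap U$. This gives the assertion. ∎

**Proof of Theorem C(i).** Take $\lambda$ dominant integral and far from the walls. Let $P=\operatorname{ann}L(\lambda)$, and let $E$ be the injective hull of $L(\lambda)$.

For $\xi\in\Sigma(P)$, statement (3.1) shows that $L(\xi)$ has a $U$-submodule $L_0(y\cdot(\lambda-\gamma))$. So $L(\xi)$ is a quotient of the tensor product of this module with $\Lambda\mathfrak g_{\bar1}$. By the translation principle [Ja], all its $U$-composition factors have the form $L_0(y\cdot\lambda')$, with $\lambda'$ dominant and with the same $y$.

Thus each such $L(\xi)$ involves at most one of the modules $L_0(y\cdot\lambda)$. In particular $L_0(\lambda)$ is a $U$-submodule of $L(\lambda)$. Since $E$ is injective over $U$, Lemma 6.1 applies with $\mu=\lambda$. It gives $h(P)\ge w$ and $f(P)\ge\pi$.

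Distinct left cells of a parabolic subgroup lie in distinct left cells of $W$ [Lu, Ch. 9]. The group $S_n$ has $\iota(S_n)\ge\sqrt{n!}$ left cells. So $\pi\ge2^{-r/2}\sqrt w$ when all factors of $W$ are of classical type. By Cauchy–Schwarz, $\iota\le\sqrt{w\,|\operatorname{Irr}W|}=\sqrt w\,e^{O(r)}$. For classical simple $\mathfrak g$ we have $\log w=r\log r+O(r)$. The asymptotic formulas now follow from Theorem B(ii). ∎

**Proof of Theorem C(ii).** The upper bound follows from Theorem B(i) and (5.3). For the lower bound assume $m\ge n$, and put $p=\lfloor m/a\rfloor$.

Call $x_1,\dots,x_m$ the even coordinates and the others the odd coordinates. Choose $\lambda$ with integer coordinates $x_1>\dots>x_m$ and $x_{m+1}<\dots<x_r$ such that:

* the even coordinates include $a$ runs $b_i,b_i+1,\dots,b_i+p-1$;
* the odd coordinates include $b_1,\dots,b_a$;
* the runs and the remaining coordinates are all far from one another.

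Then $\lambda$ has atypicality $a$, and $\hat\lambda$ is obtained by raising every even coordinate in each run by $1$. It is the largest weight with its value of $D$. Therefore
$$\psi(X):=(\Theta^\lambda X:\hat\lambda)=[\Theta^\lambda X:L(\hat\lambda)]\ge0\qquad(X\in\mathcal O).$$

Follow an admissible path backwards from $\hat\lambda$. In run $i$, for $t=b_i,\dots,b_i+p-1$ in turn, one either lowers the even coordinate $t+1$ or raises an odd coordinate equal to $t$. The second option is available only if it was taken at all earlier stages of that run.

So the paths are indexed by $\mathbf j\in\{0,\dots,p\}^a$, where $j_i$ is the number of odd moves in run $i$. The starting weight $\mu_{\mathbf j}$ has the odd coordinate $b_i+j_i$ in run $i$. Its even coordinates are weakly decreasing, and $b_i+j_i$ occurs twice among them exactly when $0<j_i<p$. The weights $\mu_{\mathbf j}+\rho_{\bar0}$ are dominant and lie in distinct orbits. We have $\psi(\Delta(\mu))=1$ if $\mu$ is some $\mu_{\mathbf j}$, and $\psi(\Delta(\mu))=0$ otherwise.

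We claim that $\psi(X)=[X:L(\lambda)]$. If $\psi(L(\xi))>0$, then $\xi=\mu_{\mathbf j}$ for some $\mathbf j$. Suppose some $j_i>0$. Let $u\le m$ be the last even index, and $v>m$ the odd index, with coordinate $b_i+j_i$. Then $\gamma=\epsilon_u-\epsilon_v$ is a positive isotropic root with $(\xi+\rho,\gamma)=0$. For such a root, the Šapovalov element gives a nonzero map $\Delta(\xi)\to\Delta(\xi+\gamma)$ [M2, Ch. 9]. So $\psi(\Delta(\xi+\gamma))>0$.

But $\xi+\gamma$ is not on our list. If $j_i<p$, its even coordinates are not weakly decreasing. If $j_i=p$, it has the odd coordinate $b_i+p+1$. Hence $\xi=\mu_{\mathbf 0}=\lambda$, which proves the claim.

Thus $L(\lambda)$ occurs in $\Delta(\mu_{\mathbf j})$, and in no other Verma module of that orbit. So it occurs in $\operatorname{Kac}(L_0(\mu_{\mathbf j}))$, where $\operatorname{Kac}$ is induction from $\mathfrak g_0+\mathfrak g_1$ for the standard $\mathbb Z$-grading.

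Let $E$ be the injective hull of $L(\lambda)$, and let $P=\operatorname{ann}L(\lambda)$. The functor $\operatorname{Kac}$ is exact and left adjoint to taking $\mathfrak g_1$-invariants. Hence $E^{\mathfrak g_1}$ is an injective $U$-module containing each $L_0(\mu_{\mathbf j})$. Apply Lemma 6.1 with $E_0\subset E^{\mathfrak g_1}$.

The grading element $z$ acts on $VM=\Lambda(\mathfrak g_{-1})M$ with eigenvalues among $\mu_{\mathbf j}(z)-k$, $0\le k\le mn$. The same is then true on each $L(\xi)$ given by the lemma. So the $U$-composition factor in question is the top graded piece $L_0(\xi)$. In particular it is determined by $L(\xi)$, and the subfactors and primes obtained from different data are distinct.

Let $t(\mathbf j)=\#\{i:0<j_i<p\}$. The stabilizer $W_{\mathbf j}$ of $\mu_{\mathbf j}$ has order $2^{t(\mathbf j)}$. By the classification of primitive ideals in type A [Ja, Kap. 5], those with central character $\chi_{\mu_{\mathbf j}}$ correspond to the involutions that are shortest in their $W_{\mathbf j}$-double coset. Every double coset containing an involution has an involution as its shortest element, and has at most $4^{t(\mathbf j)}$ elements. So there are at least $4^{-t(\mathbf j)}\iota$ such ideals. Summing over $\mathbf j$,
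$$h(P)\ge w\sum_{\mathbf j}2^{-t(\mathbf j)}=w\Big(\frac{p+3}2\Big)^a,\qquad f(P)\ge\iota\sum_{\mathbf j}4^{-t(\mathbf j)}=\iota\Big(\frac{p+7}4\Big)^a.$$
Since $p\ge1$ and $p+1>r/(2a)$, both bases are at least $\max(2,r/(8a))$. ∎
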